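# Closed Forms Suffice for Linear Recurrence Inequalities and Supermartingale Certificates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every solution of a system of linear recurrence inequalities with constant coefficients is a limit of exponential-polynomial solutions whose validity has a finite proof. No boundedness, monotonicity, controllability or spectral assumption is needed. It follows that exponential polynomials are complete templates for supermartingale proof rules on one-counter Markov decision processes, up to an arbitrarily small loss in the certified bound. It also follows that the maximal controlled invariant set of every linear system with rational polyhedral constraints is computable. In particular, halting of a real linear-constraint loop is decidable for every input off the relative boundary of that set. Finally, we obtain an algorithm that approximates the optimal probability of any ω-regular specification of a one-counter decision process and synthesises a near-optimal policy.

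## 1 Introduction

A supermartingale certificate is a function on states whose local inequalities prove a global property of a probabilistic system. Abate, Giacobbe and Roy [1] used such certificates to bound the probability of ω-regular specifications, and showed that sufficiently tight stochastic invariants always exist. Complete proof rules are now known for termination and for ω-regular properties of countable chains [18, 2].

These converse theorems produce arbitrary functions. An algorithm must search a family of templates, and succeeds only if that family happens to contain a certificate. On unbounded state spaces, this is what stands in the way of the goal set in [1] of refining upper and lower bounds until they meet. Polynomials already fail for the Gambler's Ruin, where [1] changes to an exponential template.

We identify a family that suffices whenever the system has a single unbounded counter. Every benchmark of [1], with its control parameter fixed, can be written in this form. A certificate is then a solution of a system of linear recurrence *inequalities*. Solutions of recurrence equations are exponential polynomials, but solutions of inequalities can grow logarithmically, switch aperiodically between constraints, or have sparse spikes. Our main theorem says that none of this is needed: exponential-polynomial solutions are dense among all solutions.

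The same inequalities describe linear-constraint loops and constrained linear control systems. It was recently shown that a non-terminating real loop has *some* exponential-polynomial run, so that universal termination is decidable [22]. That result gives no control over where the run starts, whereas the bound proved by a certificate is one of its initial values. Density provides this control.

We make three contributions. The first is the density theorem, with the computability of maximal controlled invariant sets as a consequence. The second is the completeness of closed-form supermartingale certificates. The third is a terminating algorithm for quantitative ω-regular control of one-counter systems. Longer proofs are in the appendices.

## 2 Closed-Form Solutions

We consider sequences $x:\mathbb N\to\mathbb R^d$ such that
$$A_0x(n)+A_1x(n+1)+\dots+A_Dx(n+D)\ge b\qquad\text{for all }n\in\mathbb N,\tag{1}$$
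where the coefficients are real. The *slack* of a row is its left side minus its right side.

**Definition 1 (Tame Solutions).** A sequence is a *closed form* if, for all large $n$, it equals a finite sum $\sum_jp_j(n)\alpha_j^n$ with complex polynomials $p_j$ and complex bases $\alpha_j$. A scalar closed form is *tame* if it is non-negative and is either eventually zero or $\Theta(n^j\rho^n)$ for some $j\in\mathbb N$ and $\rho>0$. A solution of (1) is *tame* if it is a closed form and all its slacks are tame.

No algorithm is known for deciding whether a closed form is non-negative; this is the Positivity Problem [19]. Tameness is what makes a finite proof possible (Theorem 5).

**Theorem 1 (Density).** *Every solution of (1) is a pointwise limit of tame solutions of (1).*

*Example 1 (Sharpness).* Let $x(n+1)$ be the rotation of $x(n)\in\mathbb R^2$ by $\varphi=\arccos(3/5)$, and require $x_1(n)\ge-1$. The slack is $1+|x(0)|\cos(n\varphi+\psi)$. A solution exists exactly when $|x(0)|\le1$, and it is tame exactly when $|x(0)|<1$. So neither complex bases nor the passage to a limit can be avoided. ∎

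*Remark 1 (Idea of the Proof).* We remove the fastest-growing slacks, approximate the others by induction, and absorb the error with a small explicit solution. The difficult case arises when no faster exponential solution is available. We then suppose that a linear functional separates a solution from the tame ones. A rank argument shows that the contribution of this functional at infinity, evaluated on shifts of the solution, is a trigonometric polynomial. Its Fourier coefficients are attained by closed forms, and this contradicts the separation. ∎

Let $R$ be a closed convex polyhedron of triples $(x,u,x')$. A *run* is a sequence with $(x(n),u(n),x(n+1))\in R$ at every step. Let $K_N$ be the polyhedron of states that start a run of length $N$, and $K$ the set of states that start an infinite run. For a linear control system, $K$ is the maximal controlled invariant set. For a linear-constraint loop, it is the set of inputs on which the loop can fail to halt.

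**Theorem 2 (Maximal Invariant Sets).** *We have $K=\bigcap_NK_N$, and every point in the relative interior of $K$ starts a tame run.*

## 3 Closed-Form Supermartingale Certificates

A *one-counter Markov decision process* (MDP) has configurations $S=Q\times\mathbb N$, with $Q$ finite. We call $n$ the *level* of $(q,n)$. Each configuration has a finite non-empty set of actions, determined by $q$ and by whether $n=0$. An action is a distribution over next control states and counter increments in $\{-1,0,1\}$, with no decrement at zero. We write $P_aV(s)$ for the expectation of $V$ after action $a$ at $s$. A subset of $S$ is *regular* if it is ultimately periodic in the level.

A *linear condition* on functions $V_0,\dots,V_k:S\to\mathbb R$ is an inequality
$$\sum_{i,q,j}\alpha_{i,q,j}V_i(q,n+j)\ge\beta$$
with finitely many terms, imposed for all $n$ in an ultimately periodic set. It holds *with margin* if it holds with some larger $\beta$. It is a *drift condition* if it has the form $P_aV_i(q,n)\le V_i(q,n)-c$ with $c\ge0$.

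From a sufficiently high level on, we can group the levels into blocks of a common period. Finitely many linear conditions then become a system (1). We call $V_0,\dots,V_k$ a *closed-form certificate* if they satisfy all the conditions and, for some such grouping, form a tame solution of that system.

**Theorem 3 (Completeness of Closed Forms).** *Suppose that non-negative functions $V_0,\dots,V_k$ satisfy finitely many linear conditions, each of which is a drift condition or holds with margin. Then they are a pointwise limit of non-negative closed-form certificates for the same conditions.*

The quantitative Streett supermartingales of [1, Theorem 10] consist of a set $I$, constants $\varepsilon,M>0$, and non-negative functions such that:

- $PV_0\le V_0$ on $I$, and $V_0\ge1$ off $I$;
- for each Streett pair $(A_i,B_i)$, the quantity $PV_i-V_i$ is at most $-\varepsilon$ on $I\cap A_i\setminus B_i$, at most $M$ on $I\cap B_i$, and at most $0$ on the rest of $I$.

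They certify acceptance from $s_0$ with probability at least $1-V_0(s_0)$.

**Corollary 1.** *Consider a one-counter Markov chain and regular sets $I,A_i,B_i$. If a quantitative Streett supermartingale certifies the bound $p$, then for every $\eta>0$ one in closed form certifies $p-\eta$.*

*Proof.* Replace $V_0$ by $V_0+\eta/2$ and $M$ by $M+1$, and apply Theorem 3. ∎

Theorem 3 likewise covers ranking supermartingales, with or without bounded differences, and certificates for upper bounds on expected non-negative costs.

*Example 2 (Gambler's Ruin).* Let the counter rise with probability $0.51$ and fall with probability $0.49$. Every non-constant non-negative polynomial increases in expectation at high levels. Polynomial invariants therefore give only the trivial upper bound on the probability of ruin. The closed form $(49/51)^n$ gives the exact value. ∎

## 4 Quantitative ω-Regular Control

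Consider an ω-regular specification whose atomic propositions are regular sets. Policies may use randomisation and unbounded memory. Let $\mathrm{val}(s)$ be the supremum of the satisfaction probability from $s$.

We can store $\min(n,N)$ and a residue of $n$ in the control state, and $\max(n-N,0)$ in the counter. Any finitely many regular sets then depend on the control state alone. After composition with a deterministic parity automaton, each control state has a priority, and a run wins if the largest priority it sees infinitely often is even.

**Theorem 4 (Regular Targets).** *Given a one-counter MDP with rational probabilities, a parity objective and a rational $\eta>0$, one can compute a regular set $T$ such that:*

1. *from each configuration of $T$, a computable policy wins with probability at least $1-\eta$;*
2. *under every policy, almost every winning run visits $T$.*

Let $v_T$ be the optimal probability of reaching $T$. Then
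$$(1-\eta)\,v_T\le\mathrm{val}\le v_T.\tag{2}$$
The function $v_T$ is the least $V\ge0$ with $V\ge1$ on $T$ and $P_aV\le V$ off $T$ for all actions. Apply Theorem 3 to $v_T$ plus a small constant. This shows that closed-form stochastic invariants bound the optimal probability from above as tightly as desired.

*Example 3 (Unbounded Memory).* In each round the controller raises the counter to a stake $n$ of its choice, and then counts down while tossing $n$ fair coins. If all of them show tails, it loses for good. The specification asks for infinitely many completed rounds. Staking $m+j$ in round $j\ge1$ succeeds with probability at least $1-2^{-m}$, so the value is 1. Every finite-memory policy succeeds with probability 0. A search over finite-memory controllers, as in [1], is thus incomplete for any choice of certificate template. ∎

## 5 Algorithmic Synthesis

**Theorem 5 (Search).** *Let the coefficients of (1) be polynomials over $\mathbb Q$ in finitely many real unknowns. Impose a semi-algebraic condition over $\mathbb Q$ on these unknowns and on finitely many terms of $x$. There is a procedure that outputs only valid solutions, and that outputs one whenever a tame solution exists.*

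The unknowns can represent control parameters and the values of a certificate at low levels. By also enumerating the groupings into blocks, we find a closed-form certificate whenever there is one.

**Theorem 6 (Computing Invariant Sets).** *For a rational polyhedron $R$ and a rational point $x$, there is a procedure that decides whether $x\in K$, and halts unless $x$ lies on the relative boundary of $K$. If $K\ne\emptyset$, the distance from $x$ to $K$ is computable to any precision.*

*Proof.* Search in parallel for a tame run from $x$ and for an $N$ with $x\notin K_N$. By Theorem 2, one search succeeds off the relative boundary. The distances from $x$ to the closed sets $K_N$ increase to its distance from $K$. Starting points of tame runs supply arbitrarily good upper bounds. ∎

Removing the boundary exception would decide the Positivity Problem.

*Example 4 (Distributional Safety).* In a finite MDP, ask for a policy that keeps the state distribution in a given polytope forever [4]. Take $x(n)$ to be the state distribution and $u(n)$ the state–action distribution. Theorem 6 computes the set of safe initial distributions. Each point of its relative interior has a safe policy whose probabilities are ratios of closed forms in time. ∎

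**Theorem 7 (Computing ω-Regular Values).** *For one-counter MDPs with rational probabilities and ω-regular specifications over regular propositions, the value is computable to any precision $\epsilon>0$, together with an $\epsilon$-optimal policy.*

*Proof.* Compute $T$ for $\eta=\epsilon/2$. Finite-horizon optimisation gives lower bounds converging to $v_T(s_0)$. Theorems 3 and 5 give upper bounds converging to it. Stop when they differ by at most $\eta$, and use (2). The policy follows the finite-horizon optimum until it enters $T$, and then switches to the policy of Theorem 4. ∎

Complementing the specification gives the minimal probability as well.

## 6 Related Work

Converse theorems for supermartingale rules appear in [1, 2, 16, 18]. They do not provide a decidable class of templates. Exponential templates were used for assertion violation in [23].

Termination of real linear-constraint loops, surveyed in [6], was decided in dimension two in [14] and in general in [22]. The latter is the closest result to Theorem 1. Our Lemma 4 is a variant of its existence theorem that also preserves convergence to zero. For a single recurrence equation, robust forms of Positivity are studied in [24]. Earlier approximations of controlled invariant sets, such as [15, 21], assume compactness together with controllability or related hypotheses.

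Quantitative ω-regular verification of one-counter Markov chains is treated in [10]. For the one-counter MDPs of [8], approximation algorithms are known for termination [9] and for energy-parity objectives [12]. Neither allows behaviour that branches on zero tests, and [9] leaves even termination in selected states open. Restricted policy classes are studied in [3]. Exact thresholds are Positivity-hard [20], and approximation becomes impossible when the counter is replaced by a stack [13].

Several tools below are classical. The induction is a form of facial reduction [7], and Lemma 1 is modelled on Pringsheim's theorem. The link between diagonal dominance and rank is standard [5], and the last step of Lemma 3 follows Bochner–Fejér summation. The use of Kronecker's theorem follows work on Positivity [19]. Appendix F uses Lévy's law as in [1], and an analysis of end components in the spirit of [9, 12].

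## 7 Conclusion

Linear recurrence inequalities have a dense set of closed-form solutions that can be found and checked automatically. For one-counter systems, this removes the assumption that the template contains a certificate and gives a terminating algorithm for quantitative ω-regular control. For constrained linear systems, it makes the maximal invariant set computable. Our algorithms enumerate templates and come with no complexity bound. Bounding the size of a closed form in terms of the desired precision remains open.

## A Preliminaries

Split $x=x^+-x^-$, add slack variables, and multiply $b$ by a variable $h$ with $h(n+1)=h(n)$. This turns (1) into homogeneous equations in non-negative unknowns. Approximations of a solution with $h=1$ can be divided by their own $h$. We therefore study *systems*
$$\mathcal V=\Big\{s:\mathbb N\to\mathbb R^k:\ \sum_{j=0}^DH_j\,s(n+D-j)=0\text{ for all }n\ge0\Big\},\qquad D\ge1.$$
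Put $H(z)=\sum_jH_jz^j$ and $\hat s(z)=\sum_ns(n)z^n$. Then $s\in\mathcal V$ exactly when $H\hat s$ is a polynomial of degree less than $D$.

We write $\mathcal V^+$ for the non-negative solutions and $\theta$ for the left shift. Here a solution is called tame if all its coordinates are. Its *radius* is the least radius of convergence of the $\hat s_i$. A number $\tau>0$ is a *mode* if $H(\tau)e=0$ for some non-zero $e\ge0$; then $\tau^{-n}e\in\mathcal V^+$.

For $t>0$, let $\mathcal S_t$ be the space of sequences on which all seminorms $\sup_n(n+1)^jt^n|s(n)|$, $j\in\mathbb N$, are finite. Let $\mathcal S_0$ be the space of all sequences, with pointwise convergence. A closed form in $\mathcal S_t$ has radius greater than $t$. Multiplying all sequences by $r^n$ lets us rescale a radius $r\in(0,\infty)$ to 1. The letter $C$ denotes constants that may change from line to line.

**(A1) Principal parts.** If $w$ is a rational vector function and $Hw$ has no pole at $\zeta\ne0$, then the principal part $\pi$ of $w$ at $\zeta$ generates a complex solution. Indeed, $H\pi$ has no poles and is $O(|z|^{D-1})$ at infinity. A leading term $\gamma(1-z/\zeta)^{-d}$ gives the leading term $\gamma\zeta^{-n}n^{d-1}/(d-1)!$.

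**(A2) Rational selection.** Linear programming and its duality hold over the field $\mathbb R(\varepsilon)$, ordered by signs at $0^+$. Hence a linear program with coefficients in this field that is feasible for arbitrarily small real $\varepsilon>0$ has a solution in $\mathbb R(\varepsilon)$, valid for all small $\varepsilon$. If the optimum is finite for each small $\varepsilon$, this solution can be chosen optimal.

**(A3) Lifting.** Partition the coordinates into $I$ and $J$. The projection $\mathcal V_J$ is a system. There is a continuous linear lift $\mathcal V_J\cap\mathcal S_t\to\mathcal V\cap\mathcal S_t$ that preserves closed forms. Moreover, if $y\in\mathcal V\cap\mathcal S_t$, then closed-form approximations of $y_J$ in $\mathcal V_J\cap\mathcal S_t$ extend to closed-form approximations of $y$ in $\mathcal V\cap\mathcal S_t$.

To see this, solve $(\theta-\alpha)s=g$ forwards from $s(0)=0$ if $|\alpha|t<1$, and by $s(n)=-\sum_{m\ge0}\alpha^{-m-1}g(n+m)$ otherwise. By factoring and taking real parts, every non-zero polynomial in $\theta$ has a continuous right inverse on $\mathcal S_t$ that preserves closed forms. The Smith normal form over $\mathbb R[\theta]$ of the columns in $I$ now gives the equations of $\mathcal V_J$ and the lift. The difference between $y$ and the lift of $y_J$ vanishes on $J$. In Smith coordinates, each of its components either satisfies a scalar recurrence, and so is a closed form, or is unconstrained and can be truncated.

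**Lemma 1.** *Let $y\in\mathcal V^+$ have infinite support and radius $r$. If $r=\infty$, there are arbitrarily large modes. If $r<\infty$ and $r^ny(n)\to0$, there are a set $I\ne\emptyset$, an integer $m\ge0$, and a polynomial vector $e$ supported on $I$, such that $He=0$ and $e_i(\tau)\ge(\tau-r)^m$ for $i\in I$ and all $\tau>r$ close to $r$.*

*Proof.* If modes accumulate at $r$ from the right, or at $\infty$ when $r=\infty$, we conclude by (A2), clearing denominators. Otherwise, Gordan's theorem and (A2) give a polynomial row vector $c$ such that all entries of $p=cH$ are positive there. The sum $\sum_ip_i\hat y_i$ is a polynomial. We derive a contradiction, writing $L$ for a bound on the degrees of the $p_i$.

If $r=0$, the lowest coefficients of the $p_i$ are positive. So $g(n)=\sum_iy_i(n-\operatorname{ord}p_i)$ satisfies $g(n)\le C\sum_{j=1}^Lg(n-j)$ for large $n$. This gives $r>0$.

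If $r=\infty$, the leading coefficients are positive. So $g(n)=\sum_iy_i(n-\deg p_i)$ satisfies $g(n)\le C\sum_{j=1}^Lg(n+j)$ for $n\ge n_0$. For $\rho>\max(1,CL)$, the finite number $M=\sup_{n\ge n_0}\rho^ng(n)$ satisfies $M\le CLM/\rho$. Hence $y$ has finite support.

Otherwise rescale to $r=1$, and write $p_i=(z-1)^{m_i}q_i$ with $q_i(1)>0$. For a sequence $g\to0$ we have $(1-z)\hat g(z)\to0$ as $z\uparrow1$. We may therefore cancel common factors $z-1$ and assume $\min m_i=0$. Summing the first $N$ coefficients shows that each $y_i$ with $m_i=0$ is summable. Its tails $Y_i(n)=\sum_{l>n}y_i(l)$ satisfy $\hat y_i=\hat y_i(1)+(z-1)\hat Y_i$.

If some $m_j>0$, replace these $y_i$ by $Y_i$ and cancel $z-1$. This lowers $\max m_j$, and preserves non-negativity, convergence to zero and the radius. When all $m_i$ vanish, sum the coefficients beyond $N$. With $Y=\sum_iY_i$, this gives $Y(N)\le C(Y(N-L)-Y(N))$ for large $N$. So $Y$ decays exponentially, contradicting $r=1$. ∎

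**Lemma 2.** *Suppose $t<1$ and there is no mode in $(t,1)$. Let $y\in\mathcal V$ have radius at least 1, with $\hat y$ bounded below on $(0,1)$. Then there are integers $d_i\ge0$ and a polynomial sequence $u\in\mathcal V^+$ such that $\hat y_i(1-\varepsilon)=O(\varepsilon^{-d_i})$, with $u_i(n)\asymp(n+1)^{d_i-1}$ if $d_i\ge1$ and $u_i=0$ if $d_i=0$.*

*Proof.* Put $b=H\hat y$. The polyhedron $\{w:H(1-\varepsilon)w=b(1-\varepsilon),\ w\ge-C\}$ contains $\hat y(1-\varepsilon)$. It is bounded, because $1-\varepsilon$ is not a mode. By (A2), choose a rational maximiser of each coordinate, and let $w^*$ be their sum. Then $w_i^*\ge\hat y_i(1-\varepsilon)-kC$, and every pole of $w^*$ at $\varepsilon=0$ has a positive leading coefficient. Let $d_i$ be the pole orders. Take the solution given by (A1) and shift it far enough. ∎

## B Proof of Theorem 1

We prove the following statement by induction on $k$. The case $t=0$ is Theorem 1.

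> For every $t\ge0$, each $y\in\mathcal V^+\cap\mathcal S_t$ is a limit in $\mathcal S_t$ of tame solutions.

We may assume that $y$ has infinite support. Let $r\ge t$ be its radius. In each case we choose a non-empty set $I$ of coordinates, with complement $J$.

**Case 1: there is a mode $\tau\in(t,r)$.** By Lemma 1, this covers $r=\infty$. Let $I$ be the support of the corresponding vector $e$. By induction and (A3), there is a closed-form solution $x$, arbitrarily close to $y$ in $\mathcal S_\tau$, with $x_J$ tame. Given $\eta>0$, the solution $x+\eta\tau^{-n}e$ is tame once $x$ is close enough.

**Case 2: $r<\infty$ and $y\in\mathcal S_r$.** Take $I,m,e$ from Lemma 1. As before, choose a closed-form solution $x$ close to $y$ in $\mathcal S_r$, with $x_J$ tame. Add a small multiple of $\tau^{-n}e(\tau)$, with $\tau>r$ close to $r$ and below the radius of $x$. The result is eventually positive and of order $\tau^{-n}$ on $I$. For each of the finitely many $n$ at which an entry is still negative, add $|x(n)-y(n)|\,E_n$, where
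$$E_n(l)=(\tau_n-r)^{-m}\tau_n^{\,n-l}e(\tau_n).$$
Since $E_n\ge0$ and $E_n(n)\ge1$ on $I$, this yields a tame solution. It remains to choose the $\tau_n$ so that the correction is small.

If $r>0$, rescale to $r=1$ and take $\tau_n=1+\delta_0/(n+1)$, for a small fixed $\delta_0$. The $j$th seminorm of $E_n$ is $O((n+1)^{m+j})$. So the $j$th seminorm of the correction is at most a constant times the $(m+j+2)$th seminorm of $x-y$.

If $r=0$, we need the correction to be small on a given interval $[0,L]$. For $n\le L+m$, use a fixed $\tau_n$ and the smallness of $|x(n)-y(n)|$. For $n>L+m$, the sequence $E_n$ tends to zero on $[0,L]$ as $\tau_n\to0$.

**Case 3: neither applies.** Then $t<r<\infty$, and we rescale to $r=1$. Put $J=\{i:y_i\in\mathcal S_1\}$, and let $\ell\in\mathcal V\cap\mathcal S_1$ be the lift of $y_J$. Then $y^\circ=y-\ell$ lies in $\mathcal V^\circ=\{s\in\mathcal V:s_J=0\}$. We regard $\mathcal V^\circ$ as a system on $I$. It has no mode in $(t,1)$.

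Apply Lemma 2 to $y^\circ$, and put $I_+=\{i\in I:d_i\ge1\}$ and $I_0=I\setminus I_+$. For $i\in I_0$, the sequence $y_i$ is summable but not in $\mathcal S_1$. So there is a largest integer $k_i\ge0$ with $\sum_nn^{k_i}y_i(n)<\infty$. Define
$$\|s\|=\sum_{i\in I_+}\sup_{N\ge1}N^{-d_i}\sum_{n<N}|s_i(n)|+\sum_{i\in I_0}\sum_n(n+1)^{k_i}|s_i(n)|.$$
Then $\|y^\circ\|<\infty$, and convergence in this norm implies convergence in $\mathcal S_t$.

*Step 1: solutions that absorb errors.* We construct exponential polynomials $a_\delta\in\mathcal V^\circ$ such that, uniformly in $n\ge0$ and $0<\delta\le\delta_0$,
$$a_{\delta,i}(n)\asymp(n+1)^{d_i-1}\quad(i\in I_+),\qquad a_{\delta,i}(n)\asymp\delta^{k_i+1}(1+\delta)^{-n}\quad(i\in I_0).\tag{3}$$
In particular, $\|a_\delta\|\le C$. If $I_0=\emptyset$, take $a_\delta=u$. Otherwise, for $i\in I_0$, write
$$\hat y_i^\circ(1-\varepsilon)=T_i(\varepsilon)-(-\varepsilon)^{k_i}\rho_i(\varepsilon),$$
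where $T_i$ is the Taylor polynomial of degree $k_i$. Apply Taylor's formula to each $(1-\varepsilon)^n$. Dominated convergence gives $\rho_i\to0$, and Fatou's lemma gives $\rho_i/\varepsilon\to+\infty$. The sequence $\ell$ contributes only $O(\varepsilon)$ to $\rho_i$.

Put $z=1-\varepsilon$, and consider the following constraints on unknowns $w,\rho$:
$$Hw=H\hat y^\circ,\qquad|w_i|\le C\varepsilon^{-d_i}\ \ (i\in I_+),\qquad w_i=T_i-(-\varepsilon)^{k_i}\rho_i,\ \ 0\le\rho_i\le1\ \ (i\in I_0).$$
Their coefficients are rational in $\varepsilon$. By (A2), choose a rational solution $w'$ maximising $\min_i\rho_i$. The optimum is a bounded rational function that is not $O(\varepsilon)$, so it tends to some $2c>0$. The constraints stay feasible if we add $\rho_i\le c$ for all $i$. Let $w''$ be a rational solution of this second program. Then $w=w'-w''$ satisfies
$$Hw=0,\qquad w_i=O(\varepsilon^{-d_i})\ \ (i\in I_+),\qquad w_i=-(-\varepsilon)^{k_i}(c_i+O(\varepsilon))\ \ (i\in I_0),$$
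with $c_i>0$. Multiply by a polynomial with value 1 at $\varepsilon=0$, so that $w$ becomes a Laurent polynomial in $\varepsilon$.

By (A1), the principal parts of $\varepsilon w/(\varepsilon+\delta)$ at $\varepsilon=0$ and $\varepsilon=-\delta$ together generate a solution. On $I_0$, only the second pole occurs, and it gives (3). On $I_+$, a term $\varepsilon^{-j}$ of $w_i$ with $j\ge1$ contributes $\varepsilon^{1-j}/(\varepsilon+\delta)$, whose coefficients in $z$ lie between 0 and those of $\varepsilon^{-j}$. Terms with $j\le0$ contribute $O(\delta)$. So these coordinates are uniformly $O((n+1)^{d_i-1})$. Adding a large fixed multiple of $u$ gives $a_\delta$.

*Step 2: the coordinates in $J$.* By induction and (A3), choose a closed-form solution $\ell'$ close to $\ell$ in $\mathcal S_1$, with $\ell'_J$ tame. Take $m\ge0$ larger than every $k_i$, and put
$$y^1=y^\circ+C\sum_n(n+1)^m\,|\ell(n)-\ell'(n)|\;a_{\delta_0/(n+1)}.$$
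By (3), we have $y^1+\ell'\ge0$ for a suitable $C$, and $\|y^1-y^\circ\|$ is as small as we wish.

Let $\mathcal B$ be the space of sequences on $I$ with $|s|\le Ca_\delta$ for some $C$ and $\delta$. Let $\mathcal X$ be the space of closed forms in $\mathcal B\cap\mathcal V^\circ$. If $x\in\mathcal X$ and $x+\ell'\ge0$, then $x+\ell'+\eta a_\delta$ is tame for all $\eta>0$ and all small $\delta$. So it suffices to approximate $y^1$ in $\mathcal S_t$ by such $x$.

Pointwise approximation is enough. For $\tau\in(t,1)$, Gordan's theorem gives a row vector $c$ with $cH(\tau)>0$. The number $cH(\tau)\hat x(\tau)$ is a linear function of the first $D$ terms of $x$. As $x\ge-\ell'$, the sums $\sum_n|x(n)|\tau^n$ stay bounded under pointwise convergence. This gives convergence in $\mathcal S_t$.

Finally, write $y^1=g_0+y^2$, where $g_0\in\mathcal X$ decays exponentially and $y^2$ extends to a polynomially bounded solution on $\mathbb Z$. To do so, pass to Smith coordinates. Extend the unconstrained components by zero, and split each other component into its terms with bases on and inside the unit circle. Applying the next lemma to $y^2$ and $g=g_0+\ell'_I$ completes the proof.

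**Lemma 3.** *Let $y$ be a polynomially bounded solution of the equations of $\mathcal V^\circ$ on $\mathbb Z$, with $\|y\|<\infty$. Suppose $y+g\ge0$ on $\mathbb N$, where $g$ decays exponentially. Then $y|_{\mathbb N}$ is a pointwise limit of sequences $x\in\mathcal X$ with $x+g\ge0$.*

*Proof.* **(a) Separation.** Suppose not. The set of such $x$ is convex and non-empty. So there is a linear functional $f$, depending only on indices below some $N_0\ge1$, with
$$f(y)<\kappa:=\inf\{f(x):x\in\mathcal X,\ x\ge-g\}.$$
In particular, $f$ is non-negative on the non-negative elements of $\mathcal X$. Hence $\Phi(s)=\inf\{f(x):x\in\mathcal X,\ x\ge s\}$ is finite and sublinear on $\mathcal B$. By Hahn–Banach, there is a linear $\Psi\le\Phi$ with $\Psi(-g)=\kappa$. It is a positive functional, and it equals $f$ on $\mathcal X$.

Let $\lambda_i(n)\ge0$ be the values of $\Psi$ on the unit sequences. Then
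$$\Psi(s)=\sum_n\lambda(n)\cdot s(n)+\sigma(s),$$
where $\sigma$ is positive and vanishes on sequences of finite support. Thus $\sigma(s)\ge0$ whenever $s\ge-o(a_\delta)$, and $\sigma(s)=0$ whenever $s=o(a_\delta)$. Since $\sum_n\lambda(n)\cdot a_\delta(n)\le f(a_\delta)\le C$, estimate (3) gives
$$\sum_n(n+1)^{d_i-1}\lambda_i(n)<\infty\quad(i\in I_+),\qquad\sum_{n<N}\lambda_i(n)\le CN^{k_i+1}\quad(i\in I_0).\tag{4}$$
We will show that
$$F(m)=f(\theta^my)-\sum_{n\ge0}\lambda(n)\cdot y(n+m)\qquad(m\in\mathbb Z)$$
is well defined and that $F(0)\ge0$. Then $f(y)\ge-\sum_n\lambda(n)\cdot g(n)=\kappa$, a contradiction.

**(b) A rank estimate.** For $a\ge N_0$ and $s\in\mathcal V^\circ$, put $\Lambda_a(s)=f(s)-\sum_{n<a}\lambda(n)\cdot s(n)$. If $s$ vanishes on $[a,a+D)$, then its truncation to $[0,a)$ lies in $\mathcal X$, and so $\Lambda_a(s)=0$. Thus $\Lambda_a(s)$ is a linear function of $s(a),\dots,s(a+D-1)$.

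For a solution $s$ on $\mathbb Z$, the matrix $h_s(a,b)=\Lambda_a(\theta^{b-a}s)$ therefore has rank at most $kD$. It also satisfies $h_s(a,b)-h_s(a+1,b+1)=\lambda(a)\cdot s(b)$. Suppose that $L\ge N_0$ and $s\ge0$ on $[L,\infty)$. For $a,b\in[L,2L)$, put
$$\Delta(a,b)=h_s(a,b)-h_s(a+3L,b+3L)=\sum_{j<3L}\lambda(a+j)\cdot s(b+j).$$
This matrix is non-negative and has rank at most $\varrho=2kD$. Each diagonal entry is at least $\sum_{2L\le n<4L}\lambda(n)\cdot s(n)$.

Choose $\varrho+1$ indices independently and uniformly. The submatrix they define is singular, so it is not strictly diagonally dominant. Its off-diagonal entries therefore sum to at least the smallest diagonal entry of $\Delta$. That sum has expectation $\varrho(\varrho+1)$ times the mean entry of $\Delta$. Hence
$$\sum_{2L\le n<4L}\lambda(n)\cdot s(n)\le\frac CL\sum_i\Big(\sum_{L\le n<5L}\lambda_i(n)\Big)\Big(\sum_{L\le n<5L}s_i(n)\Big).\tag{5}$$

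Fix $\delta$ and $C$ such that $\bar y=y+Ca_\delta\ge|y|+a_\delta$ on $\mathbb N$. Apply (5) to $s=\theta^m\bar y$, sum over $L=N,2N,4N,\dots$, and use (4). With $d=\max d_i$, we obtain
$$\sum_{n\ge2N}\lambda(n)\cdot\bar y(n+m)\le\eta_N\,(1+|m|/N)^d\qquad(N\ge N_0,\ m\ge-N/2),\tag{6}$$
where
$$\eta_N=C\sum_{n\ge N/2}\Big(\sum_{i\in I_+}n^{d_i-1}\lambda_i(n)+\sum_{i\in I_0}n^{k_i}\bar y_i(n)\Big)\longrightarrow0.$$

**(c) The form of $F$.** By (6) with $N=2|m|+N_0$, the series defining $F$ converges absolutely, and $F$ is polynomially bounded on $\mathbb Z$. Also $F(m-m')=\lim_ah_y(a+m',a+m)$. So the translates of $F$ span a space of dimension at most $kD$. It follows that $F$ is an exponential polynomial on $\mathbb Z$. All its bases have modulus one, since it is polynomially bounded in both directions.

**(d) Closed forms at each frequency.** Fix $\zeta$ with $|\zeta|=1$, and put $\varepsilon=1/N$ and $z=\zeta(1-\varepsilon)$. The vector $\omega=(\varepsilon^{d_i}\hat y_i(z))_i$ is bounded, and it solves a linear system whose coefficients are rational in $\varepsilon$. Take the Smith form of this system over the rational functions regular at $\varepsilon=0$. The Smith coordinates that it determines are rational and bounded, hence regular. Therefore
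$$\omega=\omega^0(\varepsilon)+\sum_lc_l(N)\,\omega^l(\varepsilon),$$
where $\omega^0$ is a regular rational solution, the $\omega^l$ are regular rational homogeneous solutions, and the $c_l(N)$ are bounded.

Undo the scaling and take principal parts at $\zeta$. This gives complex solutions $u_N$, bounded in a fixed finite-dimensional space, with
$$\hat y(z)-\hat u_N(z)=O(1).\tag{7}$$
The $i$th coordinate of $u_N$ is $\zeta^{-n}$ times a polynomial of degree less than $d_i$, and is zero for $i\in I_0$. So its real and imaginary parts lie in $\mathcal X$. We extend $f$ and $\sigma$ complex-linearly.

Take limits in $N$ along one fixed non-principal ultrafilter, the same for all $\zeta$, and put $u^\zeta=\lim u_N$. By (7), for $i\in I_+$,
$$u_i^\zeta(n)=\big(\gamma_i(\zeta)\zeta^{-n}+o(1)\big)\frac{n^{d_i-1}}{(d_i-1)!},\qquad\gamma_i(\zeta)=\lim\varepsilon^{d_i}\hat y_i(z).\tag{8}$$

**(e) The Fourier coefficients of $F$.** Since $\theta^mu_N-\zeta^{-m}u_N=o(a_\delta)$, we have $\sigma(\theta^mu_N)=\zeta^{-m}\sigma(u_N)$. Put $R=\varepsilon\sum_{m\ge0}z^m\theta^m(y-u_N)$. Interchanging sums, which (6) permits, gives
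$$\varepsilon\sum_{m\ge0}F(m)z^m-\sigma(u_N)=f(R)-\sum_n\lambda(n)\cdot R(n).\tag{9}$$
We show that the right side tends to zero as $N\to\infty$. We have
$$R(n)=\varepsilon z^{-n}\Big(\hat y(z)-\hat u_N(z)-\sum_{l<n}(y-u_N)(l)z^l\Big).$$
By (7), $|R_i(n)|\le C\varepsilon(n+1)^{d_i}$ for $n<2N$. So $f(R)\to0$. The sum in (9) splits into three parts.

- The terms with $i\in I_+$ and $n<2N$ tend to zero by (4) and dominated convergence.
- For $i\in I_0$, we have $|R_i(n)|\le\varepsilon\sum_{l\ge n}|y_i(l)|$. By (4), the terms with $n<2N$ contribute at most $C\sum_l|y_i(l)|(l+1)^{k_i}\,\varepsilon\min(l+1,2N)$. This tends to zero by dominated convergence.
- Since $|y-u_N|\le C\bar y$, estimate (6) bounds the terms with $n\ge2N$ by $C\eta_N\,\varepsilon\sum_m(1-\varepsilon)^m(1+\varepsilon m)^d=O(\eta_N)$.

As $\sigma(u_N)$ is bounded, (9) shows that the generating function of $F$ has only simple poles. It also identifies their coefficients:
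$$F(m)=\sum_{|\zeta|=1}\sigma(u^\zeta)\,\zeta^{-m},$$
with finitely many non-zero terms.

**(f) Positivity.** Let $G(m)=\sum_\zeta G_\zeta\zeta^m$ be a trigonometric polynomial that is non-negative on $\mathbb Z$. For $i\in I_+$,
$$\sum_\zeta G_\zeta\gamma_i(\zeta)\zeta^{-n}=\lim\varepsilon^{d_i}\sum_{l\ge0}y_i(l)(1-\varepsilon)^lG(l-n)\ge0,$$
because $y\ge-g$ and $g$ is summable. By (8), $x=\operatorname{Re}\sum_\zeta G_\zeta u^\zeta$ satisfies $x\ge-o(a_\delta)$. So the mean value of $GF$, which equals $\sigma(x)$, is non-negative.

Suppose that $F(0)<0$. By almost periodicity, $F\le F(0)/2$ on a set of positive lower density. Then $G=(\sup|F|-F)^j$ makes the mean of $GF$ negative for large $j$. Hence $F(0)\ge0$. ∎

## C Proof of Theorem 2

The starting points of tame runs form a convex set, which is dense in $K$ by Theorem 1. It therefore contains the relative interior of $K$.

Now let $x\in\bigcap_NK_N$. Project out $u$ and pass to the form of Appendix A with $D=1$, assigning each slack to the end of its step. The initial term is then fixed by $x$. For the remaining terms $s$, we must solve $H\hat s=b$ with $s\ge0$ and $b$ fixed. We know that this is possible modulo every $z^N$.

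Apply Tucker's complementarity theorem over $\mathbb R(z)$, ordered by signs at $0^+$. It gives polynomial vectors $e$ and $p=cH$, non-negative in this order, such that $He=0$ and their supports $I$ and $J$ partition the coordinates. The $p_i$ with $i\in J$ have positive lowest coefficients. So the congruence $\sum_{i\in J}p_i\hat s_i\equiv cb\pmod{z^N}$ bounds each $s_J(n)$, by induction on $n$, uniformly for large $N$. Pass to a pointwise limit $s_J\ge0$.

For every $M$, the cone $\{H_I\hat s_I\bmod z^M:s_I\ge0\}$ is polyhedral, hence closed. Thus $H_I\hat s_I=b-H_J\hat s_J$ has a non-negative solution modulo every $z^M$. By the Smith form over $\mathbb R[[z]]$, such a solution can be made exact by a correction of order $z^{M-C}$. So there is an exact solution with $s_I(n)\ge0$ for $n\le\deg e$.

For small $\tau>0$, the series $\tilde e=e/(1-z/\tau)$ has non-negative coefficients, which are positive on $I$ at index $\deg e$. For each $j\ge1$, add a multiple of $z^j\tilde e$ that makes $s_I(j+\deg e)$ non-negative. The sum is coefficientwise finite and gives the required solution. ∎

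## D Proof of Theorem 3

Add a small constant to each $V_i$, and include $V_i\ge0$ among the conditions that hold with margin. Fix $i$, and call a pair $(s,a)$ *constrained* if it carries a drift condition on $V_i$. Let $\mathcal W$ be the set of bounded functions $w$ with $P_aw(s)\le w(s)$ at all constrained pairs. By Jensen's inequality, increasing concave transformations preserve $\mathcal W$.

Write $s\approx s'$ if $w(s)=w(s')$ for all $w\in\mathcal W$. Since $\min(V_i,C)\in\mathcal W$ for every $C$, the function $V_i$ is constant on the classes of $\approx$.

Call a constrained pair $(s,a)$ *tight* if all its successors are equivalent to $s$. Its drift condition must then have $c=0$. For any other constrained pair, some $w\in\mathcal W$ is non-constant on $s$ and its successors, and $-e^{-w}$ satisfies the inequality at $(s,a)$ strictly. Add to $V_i$ a uniformly small positive combination of these countably many functions. After doing so for each $i$, every inequality is strict except at tight pairs.

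*The restriction of $\approx$ to the window $Q\times\{n,n+1\}$ is ultimately periodic in $n$.* Call the total preorder that a function induces on a window its *type*. Two functions of the same type can be made equal on the window by strictly increasing concave transformations. Indeed, send the $j$th largest value to $-M^j$, for $M$ large, and extend piecewise linearly. Two such functions can then be glued along the window.

Let $O_n$ be the set of types on window $n$ of functions on levels $\le n+1$ that satisfy the inequalities of $\mathcal W$ at levels $\le n$. Let $U_n$ be the set of types of bounded functions on levels $\ge n$ that satisfy them at levels $\ge n+1$. For large $n$, the set $U_n$ is periodic. By gluing, $O_{n+1}$ is determined by $O_n$ and a residue of $n$, so $O_n$ is ultimately periodic. By gluing again, $O_n\cap U_n$ is the set of types of members of $\mathcal W$. This proves the claim.

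Choose a level $N$ and a period $L$ that suit all the conditions and all the relations $\approx$. Consider the conditions that involve only levels $\ge N$. Add the equalities $V_i(s)=V_i(s')$ for equivalent $s,s'$ in each window $N+jL$. On blocks of $L$ levels this is a system (1), which our functions solve. By Theorem 1, choose a nearby tame solution $V'$.

For $s$ below level $N$, put $V_i'(s)=V_i'(s')$ if $s$ is equivalent to some $s'$ in window $N$, and $V_i'(s)=V_i(s)$ otherwise. Then $V_i'$ is close to $V_i$ and is constant on classes within levels $\le N+1$. Only finitely many inequalities remain to be checked. Those at tight pairs hold with equality. The others are strict for $V$, and so hold for $V'$ when the approximation is close enough. ∎

## E Proof of Theorem 5

Enumerate templates $x(n)=\operatorname{Re}\sum_{j\le m}p_j(n)\alpha_j^n$ for $n\ge n_0$, with unknown coefficients, unknown non-zero bases, and unknown initial terms. Put $\omega_j=\alpha_j/|\alpha_j|$.

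A tame slack that is not eventually zero equals $n^d\rho^n(T(\omega^n)+o(1))$, where $T$ is the real part of a linear form and collects the dominant terms. By Kronecker's theorem, every tail of $(\omega^n)$ is dense in the subgroup of the torus defined by the multiplicative relations among the $\omega_j$. Finitely many relations suffice to define it. By tameness, $T$ has a positive minimum on this subgroup.

We therefore also enumerate a finite set of relations, rationals $\delta>0$, $\kappa\in(0,1)$ and $M$, and a choice of dominant terms for each slack. We require that $\omega$ satisfy the relations. For each slack, we require that either all its coefficients vanish or the following hold:

- the dominant terms have a common degree $d$ and a common modulus $\rho$;
- $T\ge\delta$ on the subgroup defined by the relations;
- every other non-zero term has modulus at most $\kappa\rho$, or has modulus $\rho$ and degree below $d$;
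- all coefficients are bounded by $M$.

These requirements imply (1) beyond a computable index. Add the finitely many earlier inequalities and the given semi-algebraic condition. The result is a first-order formula over the reals. Tarski's procedure decides it and supplies an algebraic witness. Every tame solution satisfies one of the enumerated formulas. ∎

## F Proof of Theorem 4

**Lemma 4.** *Given a rational system and sets of coordinates $I_1,I_2$, one can decide whether $\mathcal V^+$ contains a convergent sequence that is everywhere positive on $I_1$ and tends to zero on $I_2$. If so, there is one whose coordinates are each identically zero or everywhere positive.*

*Proof.* Suppose first that $y\in\mathcal V^+$, $t>0$ and $t^ny(n)\to0$. We claim that some tame $x\in\mathcal V\cap\mathcal S_t$ has infinite support in every coordinate where $y$ does. We use induction on $k$, assuming that $y$ has infinite support and radius $r$. Choose $t'$ and a non-negative solution $e^*$ as follows.

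- If there is a mode $\tau\in(t,r)$, take $t'=\tau$ and $e^*=\tau^{-n}e$.
- Otherwise $r<\infty$. If $r^ny(n)\to0$, take $t'=r$ and $e^*=\tau^{-n}e(\tau)$ from Lemma 1, with $\tau$ chosen below.
- In the remaining case $r>t$. Take $t'=r$ and $e^*=r^{-n}u$ from Lemma 2, applied after rescaling.

Let $I\ne\emptyset$ be the support of $e^*$ and $J$ its complement. In each case $t'^ny_J(n)\to0$. Apply the induction hypothesis to $y_J$ and $t'$, lift the result to $\mathcal S_{t'}$, and add $e^*$. It dominates the lift on $I$, provided $\tau$ is close to $r$ in the second case. Shifting proves the claim.

Eventually, $x$ is a sum of solutions $p_\alpha(n)\alpha^n$. If $x_i=\Theta(n^j\rho^n)$, then $p_{\alpha,i}=0$ for $|\alpha|>\rho$, and averaging shows that $p_{\rho,i}$ has a positive leading coefficient. We keep only these at most $k$ positive bases.

Their degrees can be bounded. Rescale one base to 1. The generating function $w$ of its term satisfies $Hw=b$ for a polynomial $b$. It satisfies $w_i\ge c/\varepsilon$, with $c>0$, where this base dominates, and $w_i=0$ in coordinates of smaller exponential growth. By Cramer's rule, these constraints over $\mathbb R(\varepsilon)$ have a solution with poles of order at most $kD+1$. Its principal part replaces the term by one of degree at most $kD$. The existence of such a sum, with bases below 1 and prescribed eventual signs, is a decidable first-order sentence.

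For the lemma, guess the set $J\supseteq I_2$ of coordinates with limit zero. We need a constant non-negative solution supported exactly on the complement of $J$. We also need a sum as above in $\mathcal V_J$ that is eventually non-negative, and eventually positive on $I_1\cap J$. Both requirements are necessary and decidable. They are sufficient: lift the sum to $\mathcal S_1$, add the constant solution, and shift. ∎

**Lemma 5.** *For a rational one-counter MDP and a regular target, it is decidable whether the optimal reachability probability $v(s)$ equals 1.*

*Proof.* Theorems 3 and 5 semi-decide $v(s)<1$. We semi-decide membership in $W=\{v=1\}$. By emptying the counter after reaching the target, we may assume that the target is a single absorbing configuration $s_*$ at level 0. Call $y$ *superharmonic* at $s$ if $P_ay(s)\le y(s)$ for every action.

We have $v(\cdot,n+1)=G(v(\cdot,n))$. Here $G(x)$ is the optimal expected payoff from level 1, when $x$ is paid on first reaching level 0 and nothing is paid otherwise. The set where $G(x)=1$ depends only on the set where $x=1$, so $W$ is regular. The map $G$ is non-expansive on $[0,1]^Q$ in the supremum norm. Every orbit of such a map converges to a periodic orbit of period at most $3^{|Q|}$ [17, Chapter 4]. So $v$ converges along residue classes modulo $L_0=(3^{|Q|})!$.

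Let $R\ni s_*$ be regular, and periodic from level $N_0\ge1$. An action at $s\in R$ is *safe* if all its successors lie in $R$. Safe actions define a graph on $R$. Its reachability relation is effectively Presburger-definable, since pushdown reachability is an effectively rational relation [11] and the stack here is unary.

Let $R_0$ be the part of $R$ at levels $\le N_0$. For $Z_0\subseteq R_0\setminus\{s_*\}$, let $Z$ be its forward closure, and let $Y$ be the backward closure of $R_0\setminus Z_0$. Choose $N_1>N_0$ and a multiple $L$ of $L_0$ such that $R,Z,Y$ have period $L$ from level $N_1$. Call $Z_0$ *bad* if $Z\cap Y=\emptyset$ and there is a function $y$ on levels $\ge N_1$ such that:

- $y$ is superharmonic above level $N_1$;
- $y\ge0$ on $R$, $y=0$ on $Z$, and $y>0$ on $Y$;
- $y$ converges along each residue class modulo $L$ of each control state, with limit zero on some class in $R$.

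Badness is decidable by Lemma 4. Say that $R$ *passes* if no $Z_0$ is bad and every configuration of $R$ reaches either $s_*$ or infinitely many configurations in the graph. We show that passing sets lie in $W$ and that $W$ passes. Enumerating regular sets then finishes the proof.

Suppose that $R$ passes and $R\not\subseteq W$. Put $y=v-\inf_Rv$. Its zero set in $R$ is forward closed and excludes $s_*$, so it is empty or infinite. In both cases $y$ tends to zero along a class in $R$. Its zeros in $R_0$ then form a bad set, a contradiction.

Now take $R=W$. Call a bounded $y:S\to\mathbb R$ an *obstruction* if $\inf_Wy<y(s_*)$, the inequality $P_ay\le y$ holds for all safe actions, and $y$ is superharmonic outside a finite set. No obstruction exists. To see this, put
$$v'=\min\{v,\ 1+\delta(y-y(s_*))\}$$
for small $\delta>0$. At exceptional configurations outside $W$, we have $v'=v$. For unsafe actions at exceptional configurations in $W$, we have $P_av<1$. Hence $v'$ is non-negative and superharmonic everywhere, with $v'(s_*)=1$. But $v'<1$ somewhere on $W$, contradicting the minimality of $v$.

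If a non-empty finite forward-closed subset of $W$ avoided $s_*$, the indicator of its complement would be an obstruction. So it remains to exclude a bad $Z_0$. By Lemma 4, we may choose its witness $y$ so that the zero set $X$ of $y$ in $W$ has period $L$. Let $X^*$ be the forward closure of $X\cup Z_0$. It is disjoint from $Y$, and so excludes $s_*$.

At levels $\ge N_1$, the set $X^*$ equals $X$. Indeed, a path from $X\cup Z_0$ that visits a level $\le N_0$ does so in $Z_0$, and therefore ends in $Z$. Any other path can be translated upwards by a multiple of $L$, into the region where zeros of $y$ propagate.

Choose $\kappa>0$ below all positive values of $y$ on $W$ at level $N_1$. Take $\min(y,\kappa)$ at levels $\ge N_1$. At lower levels, take $0$ on $X^*$ and $\kappa$ elsewhere. This function is an obstruction, which is impossible. So $W$ passes. ∎

*Proof of Theorem 4.* Call a configuration $s$ *good* if, for some even priority $c$, one can return from $s$ to $s$ with probability arbitrarily close to 1, along a non-empty path whose largest priority is $c$. This is decidable by Lemma 5, after recording the largest priority seen in the control state. From a good configuration, play successive finite-horizon policies with failure probabilities at most $\eta2^{-j}$, $j\ge1$. This wins with probability at least $1-\eta$.

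Next consider the finite MDP on $Q$ formed by the actions available at positive levels. Call an end component *rising* if it carries a stationary flow with positive mean counter increment. Call it *flat* if, for some $\phi:Q\to\mathbb R$, each of its transitions from $q$ to $q'$ has increment $\phi(q)-\phi(q')$. Let $Q^*$ be the set of states in rising or flat end components whose largest priority is even.

In a flat component, the counter varies by less than $|Q|$. In a rising component, perturb the flow to have full support. This gives a stationary policy that is irreducible on the component and has positive mean increment. The Poisson equation and Azuma's inequality give a computable level above which this policy avoids zero with probability at least $1-\eta$. So we can compute $N$ such that every $(q,n)$ with $q\in Q^*$ and $n>N$ satisfies property 1. Put
$$T=\{\text{good configurations of level}\le N\}\ \cup\ \{(q,n):q\in Q^*,\ n>N\}.$$

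For property 2, fix a policy. Suppose that, with positive probability, the run wins and visits a given configuration $s$ infinitely often. Then for some time $m$ and even $c$, the following event has positive probability: both $s$ and $c$ occur infinitely often, and no larger priority occurs after time $m$. By Lévy's zero–one law, there are histories longer than $m$ and ending in $s$ after which this event has probability arbitrarily close to 1. So $s$ is good. This accounts for almost all winning runs that visit levels $\le N$ infinitely often.

The other runs eventually stay above level $N$. Almost surely, the state–action pairs that such a run uses infinitely often form an end component, and all its transitions occur infinitely often. If this component is not rising, Farkas' lemma gives $\phi$ such that $n+\phi(q)$ is a supermartingale while play remains in it. This supermartingale is bounded below, so it converges almost surely. Its increments take finitely many values, and therefore eventually vanish. Hence the component is flat. In either case, almost every such winning run visits $Q^*$ above level $N$, and so visits $T$. ∎
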